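\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{A density threshold for the boundary data in the anisotropic Calder\'on problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In dimension $n\geq3$, the Dirichlet-to-Neumann map is now known to determine a smooth Riemannian manifold. We ask how much of this map is needed. On manifolds which are Euclidean near a spherical boundary, we keep as boundary voltages only a random subspace of the spherical harmonics of each degree $k$. If a fixed positive proportion is kept, however small, then almost surely the Euclidean ball and all rotationally symmetric balls are determined among all such manifolds. If the proportion is at most $(\log k)^{-7(n+1)}$, then almost surely \emph{no} smooth metric is determined. In that case the data detect neither the topology nor a smooth isotropic conductivity, although the problem linearized at the Euclidean ball remains injective in the isotropic class.
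\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{An overdetermined inverse problem}

The anisotropic Calder\'on problem asks whether a compact Riemannian manifold with boundary is determined, up to isometry, by its Dirichlet-to-Neumann (DN) map. In dimension $n\geq3$, uniqueness was first obtained for isotropic conductivities \cite{SU} and for real-analytic metrics \cite{LeU}, and then within certain conformal classes \cite{DKSU}. Daud\'e, Kamran and Nicoleau \cite{DKN} treated conformally St\"ackel manifolds by a multi-parameter complex angular momentum (CAM) method. The problem for arbitrary smooth metrics, even with local data, was recently solved in \cite{OAI}. C\^arstea, Feizmohammadi, Krupchyk and Uhlmann \cite{CFKU} simplified that proof and extended it to magnetic Schr\"odinger operators.

The kernel of the DN map depends on $2n-2$ variables, whereas the unknown depends on $n$. One therefore expects most of the data to be redundant, and several results support this view. For radial potentials, a set of angular momenta satisfying the M\"untz condition suffices \cite{Ra}, and this condition is close to necessary \cite{Ho}. The CAM step of \cite{DKN} only uses a subset of positive density of the joint angular spectrum. If the unknown lies in a given finite-dimensional family, finitely many measurements suffice \cite{AS}, and they can be chosen at random \cite{APSS}. In all these results, however, both media are assumed to belong to a small class. In the opposite direction, conductivities that are invisible to finitely many electrodes were constructed in \cite{CHS}.

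In this paper we find, up to a power of a logarithm, the proportion of randomly chosen voltages that is needed when the unknown medium has no special structure. It is far larger than the count of variables suggests.

\subsection{The model}

Throughout, $n\geq3$, $B_r\subset\R^n$ is the ball of radius $r$ centered at $0$, $B=B_1$ and $\Sp=\partial B$. We call a smooth compact connected Riemannian manifold $(M,g)$ \emph{admissible} if $\partial M=\Sp$ and a neighbourhood of $\partial M$ is a Euclidean shell $\{r_0\leq|x|\leq1\}$. Nothing is assumed about the rest of $M$. If $w_f$ is the harmonic function on $M$ with boundary value $f$, the DN map is $\Lambda_gf=\partial_\nu w_f|_{\Sp}$.

A smooth positive conductivity $\gamma$ on $\overline B$, equal to $1$ near $\Sp$, corresponds to the admissible metric $\gamma^{2/(n-2)}dx^2$. When $\gamma$ is radial, we speak of a \emph{rotationally symmetric ball}.

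Let $H_k\subset L^2(\Sp)$ be the space of real spherical harmonics of degree $k$, of dimension $d_k\asymp(k+1)^{n-2}$. Fix integers $1\leq m_k\leq d_k$. Choose independent, uniformly distributed subspaces $V_k\subset H_k$ of dimension $m_k$, and form the algebraic direct sum
$$V=\bigoplus_{k\geq0}V_k .$$
Note that $V$ contains the constants. Our data are the restriction $\Lambda_g|_V$. Thus only the voltages are restricted, and each current is measured on the whole boundary.

\subsection{The results}

\begin{thm}\label{Main}
Let $n\geq3$.

\emph{1)} Assume that $\liminf m_k/d_k>0$. Then almost every $V$ has the following property. If $(\overline B,g)$ is a rotationally symmetric ball and $(\tilde M,\tilde g)$ is any admissible manifold such that
$$\Lambda_{\tilde g}|_V=\Lambda_g|_V,$$
then there is an isometry from $(\overline B,g)$ onto $(\tilde M,\tilde g)$ which is the identity on $\Sp$.

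\emph{2)} Assume that $m_k/d_k\leq(\log k)^{-7(n+1)}$ for large $k$. Then almost every $V$ has the following properties, for every admissible $(M,g)$.
\begin{itemize}
\item[a)] For every closed connected $n$-manifold $X$, the connected sum $M\#X$ carries an admissible metric $\tilde g$ with $\Lambda_{\tilde g}|_V=\Lambda_g|_V$.
\item[b)] There are smooth functions $c\not\equiv1$, equal to $1$ near $\Sp$ and arbitrarily close to $1$ in $C^\infty(M)$, such that $\tilde g=c^{4/(n-2)}g$ satisfies $\Lambda_{\tilde g}|_V=\Lambda_g|_V$.
\end{itemize}
\end{thm}

The failure of uniqueness in 2) is a nonlinear effect, as the next result shows.

\begin{prop}\label{Linear}
For any choice of the $m_k\geq1$, almost every $V$ has the following property. If $q\in L^1(B)$ and $\int_Bquv=0$ for all harmonic polynomials $u,v$ with $u|_\Sp\in V$, then $q=0$.
\end{prop}

We add a few comments.

\begin{itemize}
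\item[\textbf{1.}] In 1), no symmetry is assumed for $(\tilde M,\tilde g)$. The statement does not follow from \cite{OAI,CFKU} by density, because the solutions with data in $V$ are not dense among the solutions on any ball $B_r$ as soon as some $m_k<d_k$.

\item[\textbf{2.}] The metrics in 2b) are not related by a diffeomorphism fixing $\Sp$, since a conformal diffeomorphism fixing the boundary is the identity \cite{Li}. In the isotropic case, 2b) says that every $\gamma$ as above has the same data as a different smooth conductivity $c^2\gamma$. So the theorems of \cite{SU} and \cite{OAI} both fail for spaces $V$ with as many as $N^{n-1}(\log N)^{-7(n+1)}$ dimensions in degree at most $N$, up to a constant factor.

\item[\textbf{3.}] Every angular momentum occurs in $V$. Hence $\Lambda_g|_V$ is equivalent to the full DN map within the rotationally symmetric class, and 2) is unrelated to a failure of the M\"untz condition.

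\item[\textbf{4.}] We prove 1) only when one of the two manifolds is rotationally symmetric, and we do not locate the threshold inside the logarithmic gap between 1) and 2).
\end{itemize}

The proof of Theorem \ref{Main} has four steps.

\medskip
\noindent\textit{Step 1. Local behaviour of $V$} (Section \ref{S2}). At positive density, an element of $V_k$ can imitate any element of $H_k$ near a point, with exponential accuracy. At logarithmic density, an element of $V$ of degree $N$ cannot be smaller than $e^{-o(N)}$ times its norm on any cap of radius $N^{-P}$.

\medskip
\noindent\textit{Step 2. Layer stripping} (Section \ref{S3}). The first property lets us continue the Green function of the ball into $\tilde M$, across the innermost sphere down to which the metrics agree. The local theorem of \cite{CFKU} then moves this sphere inward, which proves 1).

\medskip
\noindent\textit{Step 3. Nonlocal effects of a potential} (Section \ref{S41}). We construct small inclusions that are nearly invisible on their own, but in which a second potential couples any prescribed multipole to the monopole. An array of them simulates an arbitrary small symmetric nonlocal operator of short range. Radial structures with many vanishing multipole coefficients were introduced for near-cloaking in \cite{AKLL}.

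\medskip
\noindent\textit{Step 4. Iteration} (Sections \ref{S42} and \ref{S43}). By the second property of Step 1, an error of size $e^{-L}$ on $V$ can be cancelled by such an operator, up to $e^{-1.05L}$. The array occupies a shell of thickness $O((\log L)^{-1.1})$. These thicknesses are summable along the iteration, and the resulting potential is smooth. Correcting errors through the quadratic effect of fine oscillations is an idea of Nash \cite{Na}.

\medskip
Below, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\Sp)$. We write $f_k$ for the component of $f$ in $H_k$, and $\mathcal D(\omega,\rho)$ for the closed cap of angular radius $\rho$ centered at $\omega\in\Sp$. We also set
$$u^0_f(r\omega)=\sum_kr^kf_k(\omega),\qquad|f|_r=\|u_f^0(r\,\cdot)\|.$$

\section{Random spaces of spherical harmonics}\label{S2}

We use concentration of measure on spheres and the usual net arguments, for which we refer to \cite[Chapters 4 and 5]{Ve}.

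\subsection{Positive density}

\begin{lemma}\label{Thick}
Assume that $\liminf m_k/d_k>0$. Almost surely, $V$ separates the points of $\Sp$, and there are $\eta,C,k_0>0$ with the following property. For every $\omega\in\Sp$ and $k\geq k_0$, there is a linear map $R_k:H_k\to V_k$ of norm at most $C$ such that
\begin{equation}\label{imit}
\sup_{\mathcal D(\omega,\rho)}|Y-R_kY|\leq C^k\rho^{\eta k}\|Y\|,\qquad Y\in H_k,\quad0<\rho\leq1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $m_k\geq\theta d_k$ for large $k$, with $\theta>0$. Let $J_k(\omega)\subset H_k$ be the orthogonal complement of the harmonics whose derivatives of order less than $\eta k$ vanish at $\omega$. The jet of an eigenfunction is determined by the jets of its Cauchy data on an equator through $\omega$. Hence $\dim J_k(\omega)\leq C(\eta k+1)^{n-2}$.

Let $\Pi_k$ be the orthogonal projection onto $V_k$. For a fixed unit vector $Y\in H_k$, the probability that $\|\Pi_kY\|<\sqrt\theta/2$ is at most $2e^{-cm_k}$. The spaces $J_k(\omega)$ are rotations of one another, and the action of rotations on $H_k$ is $Ck$-Lipschitz. So the union of their unit spheres has a $\sqrt\theta/4$-net with at most $k^CC_\theta^{\dim J_k}$ points. For small $\eta$, the Borel--Cantelli lemma shows that $\|\Pi_kY\|\geq\frac{\sqrt\theta}4\|Y\|$ for all large $k$, all $\omega$ and all $Y\in J_k(\omega)$.

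By duality, the orthogonal projection $V_k\to J_k(\omega)$ has a right inverse of norm at most $4/\sqrt\theta$. Composing it with the projection $H_k\to J_k(\omega)$ gives $R_k$. On each great circle through $\omega$, the function $Y-R_kY$ is a trigonometric polynomial of degree at most $k$, with a zero of order at least $\eta k$ at $\omega$. The Schwarz lemma gives (\ref{imit}).

Finally, fix an odd $k$ with $m_k\geq2n-1$. We may assume that $V_k$ is spanned by independent Gaussian harmonics $Y_i$. Since $H_k$ separates points, the equations $Y_i(\omega)=Y_i(\omega')$, $i\leq2n-1$, define a submanifold of codimension $2n-1$ in $H_k^{2n-1}\times\{\omega\neq\omega'\}$. The second factor has dimension $2n-2$, so the projection of this submanifold to the first factor has measure zero.
\end{proof}

\subsection{Logarithmic density}

\begin{lemma}\label{Spread}
Assume that $m_k/d_k\leq(\log k)^{-7(n+1)}$ for large $k$, and set $\delta=(\log N)^{-2.4}$. Almost surely, for all large $N$, all $\omega\in\Sp$ and all $\varphi\in\bigoplus_{\sqrt N\leq k\leq N}V_k$,
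\begin{equation}\label{spread}
\|\varphi\|\leq C\sup_{\mathcal D(\omega,\delta)}|\varphi| .
\end{equation}
\end{lemma}

\begin{proof}
Let $J=\lceil(\log N)^{6.8}\rceil$. For $\omega$ in a $\delta/2$-net of $\Sp$, set $\chi(\omega')=\big(\frac{1+\omega\cdot\omega'}2\big)^J$. Its mean value satisfies $\bar\chi\geq cJ^{-(n-1)/2}$, and $\chi\leq e^{-c\log^2N}$ outside $\mathcal D(\omega,\delta/2)$.

Consider the bilinear form $\int(\chi-\bar\chi)YY'$ on $V_k\times V_l$, where $\sqrt N\leq k,l\leq N$. It vanishes if $|k-l|>J$, because $\chi$ is a polynomial of degree $J$. Suppose that $|k-l|\leq J$. For independent uniformly distributed unit vectors $Y\in H_k$ and $Y'\in H_l$, the integral has mean zero. So does $\int(\chi-\bar\chi)Y^2$, by the addition theorem. Both are $2$-Lipschitz functions of $Y$.

Put $\vartheta=\bar\chi/(4J+2)$, so that $\vartheta^2\geq c(\log N)^{-6.8(n+1)}$. Using $1/4$-nets, we find that the norm of the form exceeds $\vartheta$ with probability at most
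$$C\,9^{m_k+m_l}e^{-c\vartheta^2d_k}\leq e^{-N^{1/3}} .$$
By the Borel--Cantelli lemma, for large $N$ this happens for no triple $(\omega,k,l)$. Then
$$\int\chi\varphi^2\geq\big(\bar\chi-(2J+1)\vartheta\big)\|\varphi\|^2=\tfrac12\bar\chi\|\varphi\|^2 .$$
The part of this integral outside $\mathcal D(\omega,\delta/2)$ is negligible, and (\ref{spread}) follows.
\end{proof}

We now pass to the harmonic functions $w_f$ of an admissible manifold with Euclidean shell $\{r_0\leq|x|\leq1\}$. Fix $r_0^{1/4}<r_1<r_2<1$ and put $s_0=r_0^{1/2}$. Let $\chi_0$ be a radial cutoff which vanishes near $|x|=r_0$ and equals $1$ near $\{|x|\geq s_0\}$.

The energy estimate gives $\|w_f-\chi_0u_f^0\|_{H^1(M)}\leq C|f|_{s_0}$. For $|x|\geq s_0$ this difference is harmonic and vanishes on $\Sp$, so its component of degree $k$ is proportional to $|x|^{2-n-k}-|x|^k$. Thus, for $r_1\leq r\leq r_2$,
\begin{equation}\label{Z}
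w_f(r\,\cdot)=u_f^0(r\,\cdot)+Z_rf,\qquad\|(Z_rf)_k\|\leq C\lambda^k|f|_{s_0},\qquad\lambda=s_0/r_1<r_1 .
\end{equation}
We also have
\begin{equation}\label{below}
|f|_r\leq C\|w_f(r\,\cdot)\|,\qquad r_1\leq r\leq r_2 .
\end{equation}
Indeed, suppose that $|f^j|_{t_j}=1$, $t_j\to r$ and $w_{f^j}(t_j\,\cdot)\to0$. By (\ref{Z}), a subsequence of $u^0_{f^j}(t_j\,\cdot)$ converges to a unit vector $\varphi$ with $\|\varphi_k\|\leq C\lambda^k$. Then $f=\sum r^{-k}\varphi_k$ is smooth and nonzero, and $w_f=0$ on $|x|=r$. This contradicts the maximum principle and unique continuation.

\begin{lemma}\label{Local}
Assume that (\ref{spread}) holds for all large $N$, and fix $P\geq1$. For all large $N$, all $r\in[r_1,r_2]$, all $\omega\in\Sp$ and all $f\in V$ of degree at most $N$,
$$|f|_r\leq\exp\big(N(\log N)^{-1.2}\big)\sup_{\mathcal D(\omega,N^{-P})}|w_f(r\,\cdot)| .$$
\end{lemma}

\begin{proof}
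We use the following consequence of the two-constants and three-circles theorems. Let $\Psi$ be holomorphic and bounded by $A$ in the ball $\{|\zeta|<R\}\subset\C^{n-1}$. If $|\Psi|\leq\varepsilon A\leq A$ on the real ball of radius $\rho\leq R/2$, then
\begin{equation}\label{TC}
|\Psi(\zeta)|\leq A\,\varepsilon^{c/\log(R/\rho)},\qquad|\zeta|\leq R/2 .
\end{equation}
We work in graph coordinates $\zeta$ centered at points of $\Sp$. There, a spherical polynomial of degree $N$ and norm $1$ is holomorphic for $|\zeta|<1/2$, and is bounded by $N^Ce^{CN|\operatorname{Im}\zeta|}$.

Suppose that the inequality fails with $|f|_r=1$. Put $\varphi=u^0_f(r\,\cdot)\in V$ and $\psi=\varphi+Z_rf$. By (\ref{TC}) with $R=4\delta$, for $|\zeta|\leq2\delta$ we have
$$|\psi|\leq\exp\big(CN(\log N)^{-2.4}-cN(\log N)^{-2.2}\big).$$
Let $K$ be an integer in $[\sqrt N,N^{3/4}]$. Cauchy's estimates cost a factor $(CK/\delta)^{2K}$, and so they give $|\Delta_\Sp^K\psi|\leq1$ on $\mathcal D(\omega,\delta)$. Applying $\Delta_\Sp^K$ to $Z_rf$, or to the part of $\varphi$ of degree less than $\sqrt N$, gives a function bounded by $(CK)^{2K}$. Since $\Delta_\Sp$ preserves each $V_k$, (\ref{spread}) yields
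$$\|\Delta_\Sp^K\varphi\|\leq(CK)^{2K}.$$
Hence, for a constant $C_1$, the part of $\varphi$ of degree at least $C_1K$ has norm at most $e^{-K}$.

Let $\psi_1$ be the sum of $Z_rf$ and of the part of $\varphi$ of degree at most $C_1N^{3/4}$. Then $\|(\psi_1)_k\|\leq Ce^{\sqrt N-ck}$. So $\psi_1$ is holomorphic and bounded by $Ce^{\sqrt N}$ in a fixed complex neighbourhood of $\Sp$. Moreover $\sup|\psi-\psi_1|\leq e^{-N^{3/4}/2}$, and therefore $|\psi_1|\leq2e^{-N^{3/4}/2}$ on $\mathcal D(\omega,N^{-P})$.

We apply (\ref{TC}) with a fixed $R$, first at $\omega$ and then along chains of caps of fixed radius. This gives
$$\sup_\Sp|\psi_1|\leq C\exp\big(\sqrt N-cN^{3/4}/\log N\big).$$
For large $N$, this contradicts (\ref{below}).
\end{proof}

\subsection{The linearized problem}

\begin{proof}[Proof of Proposition \ref{Linear}]
View $H_k$ as a space of homogeneous harmonic polynomials. We may assume that each $V_k$ contains a Gaussian element $Y_k$, independently in $k$. It suffices to show that, almost surely, $\sum_{k\leq s}Y_kH_{s-k}$ is the space of all homogeneous polynomials of degree $s$. This amounts to the nonvanishing of a minor, which is a polynomial in $(Y_0,\dots,Y_s)$. So one complex example is enough.

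Take $Y_k=w^k$ with $w=x_1+ix_2$. For harmonic $v$, we have $\Delta^j(w^jv)=4^jj!\,\partial_{\bar w}^jv$. The operator $\partial_{\bar w}$ is surjective on harmonic polynomials, because its transpose is multiplication by a nonzero linear form in the integral domain $\C[\xi]/(\xi\cdot\xi)$. Hence, if $p$ is homogeneous of degree $s$ and $\Delta^{j+1}p=0$, there is a harmonic $v$ of degree $s-j$ with $\Delta^j(p-w^jv)=0$. We conclude by induction on $j\leq s/2$.
\end{proof}

\section{Uniqueness at positive density}\label{S3}

We rely on the following result of \cite{CFKU}, whose proof builds on \cite{OAI}. It is Theorem 2.1(i) of that paper, with $\omega_j=1$, $b_j=0$, $U_j=V_j=x$ and $H=G-F$.

\begin{thm}[C\^arstea, Feizmohammadi, Krupchyk, Uhlmann]\label{Cross}
Let $g_1,g_2$ be smooth metrics on a neighbourhood $U$ of $0\in\R^n$, $n\geq3$, for both of which the coordinates are harmonic. Assume that they agree on one side $W$ of a smooth hypersurface through $0$. Let $G$ be the Dirichlet Green function of a compact manifold containing $(U,g_1)$ in its interior. Let $F(x,y)$ be defined off the diagonal in $(W\times U)\cup(U\times W)$, and be $g_1$-harmonic in $x$ and $g_2$-harmonic in $y$. If $F=G$ for $y\in W$, and $|F|\leq C|x-y|^{2-n}$, then $g_1=g_2$ near $0$.
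\end{thm}

We now prove part 1) of Theorem \ref{Main} for any $V$ as in Lemma \ref{Thick}.

\subsection{Reduction to a point of a sphere}

Let $r<1$ be the infimum of the $s$ such that the identity of $\Sp$ extends to an isometric embedding $\Phi$ of $(\{s<|x|\leq1\},g)$ into $\tilde M$. Such an embedding sends radial geodesics to geodesics normal to the boundary, so it is unique. It is therefore defined on $W=\{r<|x|\leq1\}$. By unique continuation,
\begin{equation}\label{match}
\tilde w_f\circ\Phi=w_f\quad\text{on }W,\qquad f\in V .
\end{equation}

Suppose that $r>0$. Prolonging the normal geodesics extends $\Phi$ smoothly a little beyond $|x|=r$. By continuity, $d\Phi$ is an isometry on this sphere. No point of the sphere is mapped into $\Phi(W)$, since $\Phi$ would then fail to be injective on $W$. Moreover $\Phi$ is injective on the sphere, by (\ref{match}) and because $V$ separates points. Thus $\Phi$ embeds $\overline W$, and we regard $\overline W$ as a subset of both manifolds.

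Fix $x_0$ with $|x_0|=r$. We will show that the identity of $W$ extends to an isometry near $x_0$. Let $R_k$ be given by Lemma \ref{Thick} for $\omega=x_0/r$, and set $R_k=0$ for $k<k_0$.

A $g$-harmonic function on a ball $B_s$ has an expansion $u=\sum a_k(|x|)Y_k$ with $Y_k\in H_k$. Here $a_k$ is positive and nondecreasing on $(0,1]$, with $a_k(1)=1$. Comparing with $|x|^kY_k$ in the Dirichlet principle gives $ta_k'(t)\leq Cka_k(t)$. Hence
\begin{equation}\label{ak}
C^{-k}\leq a_k\leq1\quad\text{on }[r/4,1].
\end{equation}
Put $Ru=\sum a_kR_kY_k$. The operator $R$ is uniformly bounded on $L^2$ of each sphere centered at $0$, so $Ru$ is harmonic in $B_s$. Its partial sums have boundary values in $V$. If $s>r$, then (\ref{match}) and the maximum principle show that $Ru|_{W\cap B_s}$ extends to a $\tilde g$-harmonic function $\widetilde{Ru}$ on $\tilde M\setminus\{|x|\geq s\}$. For $r<t<s$, this extension is bounded on $\tilde M\setminus\{|x|>t\}$ by $\sup_{|x|=t}|Ru|$.

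We will also use the three-ball inequality in $\tilde M$ (see \cite{ARRV}). Given a neighbourhood $U_0$ of $x_0$ and $\kappa\in(0,1)$, there are a neighbourhood $U$ of $x_0$ and a closed ball $B'\subset W\cap U_0$ such that
\begin{equation}\label{3B}
\sup_U|w|\leq C\big(\sup_{B'}|w|\big)^{1-\kappa}\big(\sup_{U_0}|w|\big)^\kappa
\end{equation}
for all $\tilde g$-harmonic $w$ on $U_0$. To see this, center the three balls at a point of $W$ at distance $\varepsilon$ from $x_0$ along the normal. Take the radii $\varepsilon/2$, $2\varepsilon$ and a fixed third radius. The exponent of the largest ball is then $O(1/|\log\varepsilon|)$.

\subsection{Continuation of local solutions}

Fix $\rho_1<\min(r/4,1-r)$ so small that $B(x_0,\rho_1)$ carries $g$-harmonic coordinates. By (\ref{imit}) and (\ref{ak}), we may also require the following. For every $u$ harmonic near $\overline{B_r}$, the series $u-Ru$ converges on $B(x_0,\rho_1)$, and
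\begin{equation}\label{err}
\sup_{B(x_0,\rho_1)}|u-Ru|\leq C\sup_{B_r}|u| .
\end{equation}

\begin{lemma}\label{Transfer}
There is a connected neighbourhood $U$ of $x_0$ in $\tilde M$ with the following property. For every bounded $g$-harmonic function $v$ on $B(x_0,\rho_1)$, there is a $\tilde g$-harmonic function $Tv$ on $U$, equal to $v$ on $W\cap U$, with $\sup|Tv|\leq C\sup|v|$.
\end{lemma}

\begin{proof}
Let $\sup|v|=1$, and set $v=0$ near $\overline{B_{r/2}}$. The compact set $\mathcal K=\overline{B_{r/2}}\cup\overline{B(x_0,\rho_1/2)}$ has connected complement.

We first approximate $v$ on $\mathcal K$, by the duality argument of \cite{RS}. For $\psi\in L^2(\mathcal K)$, let $z$ solve $-\Delta_gz=\psi$ in $B$, with $z|_\Sp=0$. Let $\chi$ be a cutoff equal to $1$ near $\mathcal K$ and supported where $v$ is harmonic. Green's formula and the H\"older stability of the Cauchy problem in $B\setminus\mathcal K$ \cite{ARRV} give a fixed $\alpha$ such that, for $0<\varepsilon<1$,
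$$\Big|\int\psi v\Big|\leq C\|z\|_{H^1(\supp d\chi)}\leq\varepsilon\|\psi\|_{L^2}+C\varepsilon^{-\alpha}\|\partial_\nu z\| .$$
By the Hahn--Banach theorem with $\varepsilon=e^{-j}$, there are $g$-harmonic functions $p_j$ on $B$ such that $\|p_j-v\|_{L^2(\mathcal K)}\leq e^{-j}$ and $\|p_j|_\Sp\|\leq Ce^{\alpha j}$.

Since $p_j$ is small on $B_{r/2}$, (\ref{ak}) shows that its part of degree at most $cj$ is $O(e^{-j/2})$ on $B$, for a small constant $c>0$. Let $p_j'$ be the remaining part. By (\ref{imit}), there is $\rho_2<\rho_1/2$, independent of $v$ and $j$, such that $p'_j-Rp_j'=O(e^{-j})$ on $B(x_0,\rho_2)$. Thus $\widetilde{Rp_j'}=v+O(e^{-j/2})$ on $W\cap B(x_0,\rho_2)$. On the other hand, $\widetilde{Rp'_j}=O(e^{\alpha j})$ on a fixed neighbourhood of $x_0$ in $\tilde M$.

Apply (\ref{3B}) to consecutive differences, with $\kappa$ so small that $\kappa\alpha<(1-\kappa)/2$. The sequence $\widetilde{Rp'_j}$ then converges geometrically on $U$. Its limit is $Tv$.
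\end{proof}

\subsection{The mixed Green kernel}

Let $G$ and $\tilde G$ be the Dirichlet Green functions of the two manifolds. For $x\in W\cap U$, put $d=|x|-r$ and $u_x=G(x,\cdot)$. This function is harmonic in $B_{|x|}$. For $y\in U\setminus\{x\}$, define
$$F(x,y)=\begin{cases}G(x,y),&y\in W,\\ \widetilde{Ru_x}(y)+T(u_x-Ru_x)(y),&y\notin W\ \text{ or }\ r<|y|<|x|.\end{cases}$$
The two formulas agree where both apply. Hence $\Theta(x,y)=F(x,y)-\tilde G(x,y)$ is $\tilde g$-harmonic in $y$ on all of $U$, and it equals $G-\tilde G$ for $y\in W$. The bounds on $R$ and $T$, together with (\ref{err}), give $|\Theta|\leq Cd^{-C}$.

By this local bound and unique continuation in $y$, the function $\Theta$ is continuous. For $\phi\in C_c^\infty(W\cap U)$, the function $\int\Theta(x,y)\Delta_g\phi(x)\,d\mathrm{Vol}_g(x)$ is harmonic in $y$ and vanishes on $W$, so it vanishes on $U$. Therefore $\Theta$ is $g$-harmonic in $x$, and $|\nabla_x\Theta|\leq Cd^{-C'}$ for $x$ near $x_0$.

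For $y$ in a compact subset of $W$, the gradient $\nabla_x(G-\tilde G)$ stays bounded as $d\to0$. Apply (\ref{3B}) in the variable $y$, with $\kappa C'\leq1/2$. This gives $|\nabla_x\Theta|\leq Cd^{-1/2}$ for $x$ and $y$ near $x_0$. Integrating along radii, we see that $\Theta$ is bounded there. Thus $F$ is bounded by a constant times the power $2-n$ of the distance between $x$ and $y$.

Let $X^1,\dots,X^n$ be $g$-harmonic coordinates centered at $x_0$. The functions $TX^i$ agree with them on $W$, so they are $\tilde g$-harmonic coordinates near $x_0$. Setting $F=G$ whenever $y\in W$, we can apply Theorem \ref{Cross} in these two charts. Hence the identity of $W$ extends to an isometry near $x_0$.

This isometry preserves normal geodesics, so it coincides with $\Phi$. Since $x_0$ was arbitrary, $\Phi$ is an isometric embedding of a neighbourhood of $\overline W$. This contradicts the definition of $r$, and so $r=0$.

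Finally, $\Phi$ is Lipschitz, so it extends continuously to the origin. We have $\Phi(0)\notin\Phi(W)$, because $\Phi$ is open and injective on $W$. The set $\Phi(W)$ is open and closed in the connected set $\tilde M\setminus\{\Phi(0)\}$. So $\Phi$ is a distance-preserving bijection, and it is smooth at the origin by the Myers--Steenrod theorem. This proves part 1). \qed

\section{Non-uniqueness at logarithmic density}\label{S4}

\subsection{Potentials that act as nonlocal operators}\label{S41}

Let $\Gamma=(-\Delta)^{-1}$ be the Newtonian potential on $\R^n$. Let $\mathcal H_K$ be the space of real harmonic polynomials of degree at most $K$.

\begin{lemma}\label{Cell}
For $K\geq2$, there are real functions $Q,Q_0\in C_c^\infty(B)$ and a linear map $p\mapsto D_p$ from $\mathcal H_K$ to $C_c^\infty(B;\R)$ such that, for all $u,v,p\in\mathcal H_K$,
\begin{gather}
\int Quv=\int D_puv=0,\qquad\int Q_0uv=\int Qv\,\Gamma(Qu),\label{cell1}\\
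\int D_pv\,\Gamma(Qu)=\langle p,u\rangle\,v(0).\label{cell2}
\end{gather}
The $C^m$ norms of $Q$, $Q_0$ and $D_p/\|p\|$ are at most $C_mK^{C(K+m)}$, with $C=C(n)$.
\end{lemma}

\begin{proof}
Divide $[1/2,1]$ into $3(K+1)$ equal intervals, listed in increasing order as $I_0^-,I_0,I_0^+,\dots,I_K^-,I_K,I_K^+$.

On each of them we can prescribe the moments $\int\phi(t)t^idt$, $|i|\leq J:=2K+n$, of a test function $\phi$. The cost in $C^m$ norm is a factor $C_mK^{C(K+m)}$. Indeed, take for $\phi$ the product of $t^J$, a rescaled bump, and a polynomial of degree at most $2J$. The resulting Gram matrix has an inverse of norm at most $K^{CK}$. This is because the coefficients of such a polynomial are at most $K^{CK}$ times its $L^2$ norm on the middle half of the interval.

Let $Q=\sum_l(Q_l^--Q_l^+)(|x|)$, where $Q_l^\pm$ is supported in $I_l^\pm$ and satisfies
$$\int Q_l^\pm(t)\,t^{2j+n-1}dt=(2l+n-2)\,\delta_{jl},\qquad0\leq j\leq K .$$
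Then $\int Quv=0$. For the homogeneous component $u_j$ of $u$, we have $\Gamma(Qu_j)=b_j(|x|)u_j$, where
$$b_j(t)=\frac1{2j+n-2}\Big(t^{2-n-2j}\int_0^tQ(s)s^{2j+n-1}ds+\int_t^1Q(s)s\,ds\Big).$$
Choose $Q_0$ radial, with $\int Q_0t^{2j+n-1}dt=\int Qb_jt^{2j+n-1}dt$ for $0\leq j\leq K$. This gives the last identity in (\ref{cell1}).

For $|x|\in I_l$, the formula for $b_j$ shows that
$$\Gamma(Qu)=|x|^{2-n-2l}u_l+(\text{an element of }\mathcal H_K).$$
On this shell, $v\,\Gamma(Qu)$ is therefore a sum of homogeneous functions of integer degrees between $2-n-l$ and $2K$. The only term of degree $2-n-l$ is $v(0)|x|^{2-n-2l}u_l$. Put $D_p(t\omega)=\sum_l\phi_l(t)p_l(\omega)$, where $\phi_l$ is supported in $I_l$ and
$$\int\phi_l(t)\,t^{i+n-1}dt=\delta_{i,\,2-n-l},\qquad2-n-l\leq i\leq2K .$$
This gives (\ref{cell2}). Since $2-n-l<0$, it also gives $\int D_puv=0$.
\end{proof}

For a measure $\mu$ on $\R^n\times\R^n$, we write $\mu(u,v)=\int u(x)v(y)\,d\mu(x,y)$.

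\begin{prop}\label{Real}
There is $P=P(n)\geq2$ such that the following holds for every $C_0$ and all sufficiently large $L$. Put $\sigma=(\log L)^{-1.1}$ and $\rho=L^{-P}$, and let $U=\{\tau-\sigma<|x|<\tau+\sigma\}$ with $\tau\in[r_1,r_2]$. Let $\mu$ be a real symmetric measure of total variation at most $e^{-0.999L}$, supported in
$$\{|x-y|\leq C_0\rho,\quad\big||y|-\tau\big|\leq C_0\rho\}.$$
Let $G$ be an operator on $L^2(U)$ of norm at most $C_0$, such that $G(-\Delta\psi)=\psi$ for $\psi\in C_c^\infty(U)$. Then there is a real $q\in C_c^\infty(U)$ with
\begin{equation}\label{size}
\|q\|_{C^m}\leq C_mL^{Cm}e^{-0.39L},\qquad m\geq0,
\end{equation}
such that, for all bounded harmonic functions $u,v$ on $U$,
\begin{equation}\label{real}
\Big|\int quv-\int qv\,G(qu)+\mu(u,v)\Big|\leq e^{-1.1L}\sup_U|u|\sup_U|v| .
\end{equation}
\end{prop}

\begin{proof}
We choose the parameters in the following order.
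\begin{itemize}
\item Take $K=\lfloor c_1L/\log L\rfloor$, with $c_1<1$ so small that the factor $K^{CK}$ of Lemma \ref{Cell} is at most $e^{L/1000}$. Put $P_1=20/c_1$.
\item Take $k=\lfloor c_2L/\log L\rfloor$, with $c_2=1/(1000(P_1+2))$. Then $k\leq K$.
\item Put $P=2+20/c_2$ and $s=\rho L^{-P_1}$.
\end{itemize}
Assume that $|u|,|v|\leq1$. We call a quantity negligible if it is $O(e^{-5L})$. Fixed powers of $L$ are absorbed into the exponentials without further comment.

\medskip
\noindent\textit{Step 1. Discretization of $\mu$.} Let $(x,y)\in\supp\mu$. Choose a cube of side $k\rho$ which contains $y$ and has its vertices in $\rho\Z^n$. Lagrange interpolation at its lattice points $z$ gives $v(y)=\sum_z\lambda_z(y)v(z)$, with $\sum|\lambda_z(y)|\leq C^k$, up to an error $(Ck\rho/\sigma)^k\leq L^{-(P-2)k}$. This error is negligible.

With the same accuracy, $u(x)$ equals the value at $x$ of the Taylor polynomial of $u$ of degree $k$ at $z$. This value is $\langle p_{z,x},u(z+s\,\cdot)\rangle$, where $p_{z,x}\in\mathcal H_k$ represents evaluation at $(x-z)/s$. We have $\|p_{z,x}\|\leq(Ck\rho/s)^k$, and therefore
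$$\sum_z|\lambda_z(y)|\,\|p_{z,x}\|\leq L^{(P_1+2)k}\leq e^{L/1000}.$$

Let $u_z,v_z\in\mathcal H_K$ be the Taylor polynomials of $u(z+s\,\cdot)$ and $v(z+s\,\cdot)$. They differ from these functions on $B$ by at most $(Cs/\sigma)^K$, which is negligible. Integrating against $\mu$ and using its symmetry, we obtain, up to a negligible error,
\begin{equation}\label{disc}
\mu(u,v)=\frac12\sum_z\big(\langle p_z,u_z\rangle v_z(0)+\langle p_z,v_z\rangle u_z(0)\big).
\end{equation}
Here the $p_z\in\mathcal H_k$ do not depend on $u$ and $v$, and $\|p_z\|\leq e^{-0.998L}$. The sum runs over at most $L^C$ lattice points, all within distance $Ck\rho$ of the sphere $|x|=\tau$.

\medskip
\noindent\textit{Step 2. The potential.} Put $\beta=e^{-0.4L}$ and
$$W_z=\beta Q+\tfrac12\beta^{-1}s^{2-n}D_{p_z},\qquad q(x)=s^{-2}\sum_z(W_z+\beta^2Q_0)\Big(\frac{x-z}s\Big).$$
The contributions of $Q$, $D_{p_z}$ and $Q_0$ to $q$ are $O(e^{-0.39L})$, $O(e^{-0.59L})$ and $O(e^{-0.79L})$ respectively. Lemma \ref{Cell} also gives (\ref{size}). By (\ref{cell1}), up to a negligible error,
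\begin{equation}\label{first}
\int quv=s^{n-2}\beta^2\sum_z\int Q_0u_zv_z .
\end{equation}

Let $\hat q$ be $q$ without the terms containing $Q_0$. Replacing $q$ by $\hat q$ changes $\int qv\,G(qu)$ by $O(e^{-1.18L})$.

By (\ref{cell1}), $W_zu_z$ is orthogonal to $\mathcal H_K$. Put $A=L^{P_1}/4$. The multipole expansion shows that $\Gamma(W_zu_z)$ and its gradient are $O((C/A)^K)$ for $|x|\geq A/2$, hence negligible there. Cut this function off between the radii $A/2$ and $A$, and rescale it to the ball $B(z,\rho/4)$. These balls are disjoint. Summing over $z$, we get $\psi\in C_c^\infty(U)$ such that $\Delta\psi+\hat qu$ is negligible. So $G(\hat qu)-\psi$ is negligible in $L^2(U)$. Up to a negligible error,
$$\int\hat qv\,G(\hat qu)=s^{n-2}\sum_z\int W_zv_z\,\Gamma(W_zu_z).$$

We expand $W_z$ in this sum. The terms quadratic in $Q$ equal the right-hand side of (\ref{first}), by (\ref{cell1}). The mixed terms equal the right-hand side of (\ref{disc}), by (\ref{cell2}) and the symmetry of $\Gamma$. The terms quadratic in $D_{p_z}$ are $O(e^{-1.18L})$. This proves (\ref{real}).
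\end{proof}

\subsection{The inductive step}\label{S42}

Fix $V$ as in Lemma \ref{Spread}, an admissible manifold $(M,g)$, and radii $r_0,r_1,r_2$ as in Section \ref{S2}. Let $(\tilde M,\tilde g)$ be any admissible manifold containing the same shell $\mathcal C=\{r_0\leq|x|\leq1\}$. All the constants below are independent of $(\tilde M,\tilde g)$.

We consider real smooth potentials $q$ supported in $\mathcal C$. By the Poincar\'e inequality in $\mathcal C$, there is $c_0>0$ such that
$$\int(|du|^2+qu^2)\geq\frac12\int|du|^2,\qquad u\in H^1_0(\tilde M),\quad\|q\|_\infty\leq2c_0 .$$
The Dirichlet Green operator of $-\Delta_{\tilde g}+q$ is then uniformly bounded on $L^2(\mathcal C)$. Denote by $\tilde w_f$ the solution with boundary value $f$, and by $\Lambda_{\tilde g,q}$ the DN map. The form
$$\E_q(f,h)=\langle(\Lambda_{\tilde g,q}-\Lambda_g)f,h\rangle$$
is symmetric. We say that $q$ has the property $\mathcal P(r,L)$ if $\supp q\subset\{r_0<|x|\leq r\}$ and
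$$|\E_q(f,h)|\leq e^{-L}|f|_r|h|_r,\qquad f\in V,\quad h\in C^\infty(\Sp).$$

\begin{prop}\label{Step}
Let $L$ be sufficiently large, let $\sigma=(\log L)^{-1.1}$, and let $r_1\leq r\leq r_2-4\sigma$. Suppose that $\|q\|_\infty\leq c_0$ and that $q$ has $\mathcal P(r,L)$. Then there is a real $q'\in C_c^\infty(\{r<|x|<r+2\sigma\})$ satisfying (\ref{size}), such that $q+q'$ has $\mathcal P(r+4\sigma,1.05L)$.
\end{prop}

\begin{proof}
Put $\tau=r+\sigma$ and $N=\lceil2L/\sigma\rceil$, and let $U$ and $\rho$ be as in Proposition \ref{Real}. The energy estimate for $\tilde w_h-\chi_0u_h^0$ and interior regularity give
\begin{equation}\label{sup}
\sup_U|\tilde w_h|\leq\sigma^{-C}|h|_{r+3\sigma},\qquad h\in C^\infty(\Sp).
\end{equation}
Let $V^N$ be the space of elements of $V$ of degree at most $N$. Choose a basis $(f^i)$ of $V^N$ which is orthonormal for $|\cdot|_\tau$. It has at most $L^C$ elements. Set $u_i=\tilde w_{f^i}$.

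\medskip
\noindent\textit{Step 1. The error as a source in a thin layer.} The function $z_i=u_i-w_{f^i}$ is harmonic for $r<|x|<1$ and vanishes on $\Sp$. By $\mathcal P(r,L)$, its normal derivative $b$ satisfies $\sum r^{-2k}\|b_k\|^2\leq e^{-2L}$. Since
$$z_i=\sum_k\frac{|x|^k-|x|^{2-n-k}}{2k+n-2}\,b_k,$$
we have $|z_i|+|\nabla z_i|\leq\sigma^{-C}e^{-L}$ for $|x|\geq r+\sigma/2$.

Let $\chi$ be a radial cutoff, equal to $0$ for $|x|\leq\tau-\rho$ and to $1$ for $|x|\geq\tau+\rho$. Then $\phi_i=\Delta(\chi z_i)$ is supported in the layer $\{\tau-\rho\leq|x|\leq\tau+\rho\}$, and $|\phi_i|\leq L^Ce^{-L}$. Green's formula gives
\begin{equation}\label{source}
\int\phi_i\,\tilde w_h=\E_q(f^i,h).
\end{equation}
In particular, the matrix $\int\phi_iu_j$ is symmetric. Since $N\rho\leq1$, (\ref{Z}) also gives $|u_i|\leq L^C$ on the layer.

\medskip
\noindent\textit{Step 2. A symmetric operator of short range.} Let $\mathcal N\subset\Sp$ be a maximal $\rho$-separated set. We have $N(\log N)^{-1.2}=o(L)$. So Lemma \ref{Local} and the bound on $z_i$ give
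$$|f|_\tau\leq e^{o(L)}\sup_{\tau\mathcal D(\omega,\rho)}|\tilde w_f|,\qquad f\in V^N,\quad\omega\in\mathcal N .$$
By the Hahn--Banach theorem, there are real measures $\ell_i^\omega$ on $\tau\mathcal D(\omega,\rho)$, of total variation $e^{o(L)}$, such that $\ell^\omega_i(u_j)=\delta_{ij}$.

Split $\phi_i\,dx=\sum_\omega\phi_i^\omega$, where the measure $\phi_i^\omega$ is supported within distance $C\rho$ of $\tau\omega$. Put $a^\omega_{ij}=\phi_i^\omega(u_j)$. We claim that the splitting can be chosen so that each matrix $a^\omega$ is symmetric. We balance the antisymmetric parts along a tree, a standard device that is also used in \cite{CJLT}.

The graph joining the points of $\mathcal N$ at distance at most $2\rho$ is connected. Choose a rooted spanning tree of it. For each $\omega$ other than the root, let $b^\omega$ be the antisymmetric part of the sum of the matrices $a^{\omega'}$, where $\omega'$ runs over $\omega$ and its descendants. Subtract $\sum_jb_{ij}^\omega\ell_j^\omega$ from $\phi_i^\omega$, and add it to the piece of $\phi_i$ attached to the parent of $\omega$. After all these transfers, $a^\omega$ is symmetric away from the root. It is symmetric at the root as well, because $\sum_\omega a^\omega$ is symmetric. The new pieces are still supported within distance $C\rho$ of $\tau\omega$, and they have total variation at most $e^{-L+o(L)}$.

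Now set
$$\mu=\sum_{\omega}\Big[\sum_i\big(\ell_i^\omega\otimes\phi_i^\omega+\phi_i^\omega\otimes\ell_i^\omega\big)-\sum_{i,j}a_{ij}^\omega\,\ell_i^\omega\otimes\ell_j^\omega\Big].$$
This measure satisfies the hypotheses of Proposition \ref{Real}. By the symmetry of $a^\omega$, we have $\mu(u_i,v)=\int\phi_iv$ for every continuous $v$. So (\ref{source}) gives
\begin{equation}\label{cancel}
\mu(\tilde w_f,\tilde w_h)=\E_q(f,h),\qquad f\in V^N .
\end{equation}

\medskip
\noindent\textit{Step 3. The new error.} Let $G$ be the Green operator of $-\Delta_{\tilde g}+q$, compressed to $L^2(U)$. Let $q'$ be the potential given by Proposition \ref{Real}. By the resolvent identity,
$$\E_{q+q'}(f,h)=\E_q(f,h)+\int q'\,\tilde w_h\,(1+Gq')^{-1}\tilde w_f .$$
The terms of order at least three in $q'$ are $O(e^{-1.17L})\sup_U|\tilde w_f|\sup_U|\tilde w_h|$. For $f\in V^N$, the estimates (\ref{real}), (\ref{sup}) and (\ref{cancel}) therefore give
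$$|\E_{q+q'}(f,h)|\leq\sigma^{-C}e^{-1.1L}|f|_{r+3\sigma}|h|_{r+3\sigma}.$$
If $f\in V$ has only components of degree greater than $N$, then $\mathcal P(r,L)$, (\ref{size}) and (\ref{sup}) give
$$|\E_{q+q'}(f,h)|\leq|f|_{r+3\sigma}|h|_{r+3\sigma}\leq e^{-\sigma N}|f|_{r+4\sigma}|h|_{r+4\sigma}.$$
Since $\sigma N\geq2L$, these two estimates yield $\mathcal P(r+4\sigma,1.05L)$.
\end{proof}

\subsection{End of the proof}\label{S43}

Suppose that $q_0$ has $\mathcal P(r_1,L_0)$ and that $\|q_0\|_\infty\leq c_0/2$. Put $L_j=1.05^jL_0$. The sum $\sum_j(\log L_j)^{-1.1}$ converges, and it tends to $0$ as $L_0\to\infty$. For each $m$, the same is true of $\sum_jL_j^{Cm}e^{-0.39L_j}$.

For large $L_0$, we can therefore apply Proposition \ref{Step} infinitely many times. In the limit we obtain a real smooth potential $q$ such that $q-q_0$ is supported in $\{r_1\leq|x|\leq r_2\}$, and
\begin{equation}\label{final}
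\Lambda_{\tilde g,q}|_V=\Lambda_g|_V .
\end{equation}
Moreover, $q-q_0\to0$ in $C^\infty$ as $L_0\to\infty$.

Let $c$ solve $(-\Delta_{\tilde g}+q)c=0$, with $c=1$ on $\Sp$. It is positive, by coercivity and the Harnack inequality. Since $1\in V$, (\ref{final}) gives $\partial_\nu c=0$. Hence $c=1$ for $|x|\geq r_2$, by unique continuation. The metric $c^{4/(n-2)}\tilde g$ is thus admissible. Its harmonic functions are the quotients $u/c$ with $(-\Delta_{\tilde g}+q)u=0$. So its DN map is $\Lambda_{\tilde g,q}$, which agrees with $\Lambda_g$ on $V$. It remains to choose the starting data.

\medskip
For 2b), take $(\tilde M,\tilde g)=(M,g)$ and a small $q_0\not\equiv0$ supported in $\{r_0<|x|<r_1\}$. Then $|\E_{q_0}(f,h)|\leq C\|q_0\|_\infty|f|_{r_1}|h|_{r_1}$, so $L_0$ can be taken as large as we wish. We have $q\not\equiv0$, and hence $c\not\equiv1$. As $q_0\to0$ in $C^\infty$ and $L_0\to\infty$, the function $c$ tends to $1$ in $C^\infty(M)$.

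\medskip
For 2a), we choose $r_0$ at the outset so that $g$ is Euclidean near some point $y_0\notin\mathcal C$. Form $\tilde M=M\#X$ inside $B(y_0,\varepsilon)$. Let $\tilde g$ be any smooth metric on $\tilde M$ equal to $g$ outside this ball, and take $q_0=0$. As in \cite{KSVW}, we have
\begin{equation}\label{neck}
|\E_0(f,f)|\leq C\varepsilon^n\sup_{B(y_0,2\varepsilon)}|\nabla w_f|^2\leq C\varepsilon^n|f|_{r_1}^2 .
\end{equation}
For the upper bound on $\E_0(f,f)$, use the Dirichlet principle with a competitor equal to $w_f$ outside $B(y_0,2\varepsilon)$ and to the constant $w_f(y_0)$ on the attached piece. For the lower bound, discard the energy of that piece, and write $\tilde w_f=w_f+z$ on $M\setminus B(y_0,\varepsilon)$. Since $\partial_\nu w_f$ has mean zero on $\partial B(y_0,\varepsilon)$, the trace and Poincar\'e inequalities bound the cross term by $C\varepsilon^{n/2}\sup|\nabla w_f|\,\|\nabla z\|_{L^2}$. Young's inequality then gives (\ref{neck}).

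By polarization, $q_0=0$ has $\mathcal P(r_1,L_0)$ for small $\varepsilon$. This completes the proof of Theorem \ref{Main}. \qed

\section{Some perspectives}

\noindent\textbf{1.} Does part 1) of Theorem \ref{Main} hold for every admissible $(M,g)$? We used the symmetry to know that $R$ is bounded on each sphere $|x|=r$. We know of no substitute for this fact in general.

\medskip
\noindent\textbf{2.} It would be interesting to close the logarithmic gap. The construction of Section \ref{S4} succeeds because the thicknesses of the shells, one for each geometric scale of degrees, are summable. This suggests that the exact criterion is the divergence of a series of M\"untz or Denjoy--Carleman type formed from the proportions $m_k/d_k$.

\medskip
\noindent\textbf{3.} On a conformally St\"ackel cylinder, the natural voltages are indexed by the joint spectrum studied in \cite{DKN}. One may ask which subsets of this spectrum determine the cylinder among all smooth manifolds.

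\end{document}
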